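\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\cald}{\mathcal{D}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\loc}{\operatorname{loc}}
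\newcommand{\gr}{\operatorname{gr}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Pansu pullback as the leading term of a chain mapping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a $W^{1,q}_{\loc}$-mapping between Carnot groups whose domain has homogeneous dimension $\nu$. For $q\geq\nu$ we show that Pansu pullback is the leading term of a continuous, local, filtration preserving chain mapping into the distributional de Rham complex. Hence it induces a mapping into the distributional spectral sequence, and it can be completed to a chain mapping of Rumin complexes. For every $q\geq1$ the same holds up to weight $\lfloor q\rfloor$. These exponents are sharp for every domain group. We also treat equiregular manifolds.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Sobolev mapping $f$ between Carnot groups acts on differential forms through its Pansu differential. This action, the Pansu pullback $f_P^*$, preserves Rumin's weight filtration $\{F^p\}$ but does not commute with $d$. Kleiner, M\"uller and Xie found a partial substitute, the Pullback Theorem \cite{KMX1}. In \cite{KMX4} they deduced that $f_P^*$ induces a mapping of spectral sequences if $f\in W^{1,q}_{\loc}$ and $q$ exceeds the homogeneous dimension $\nu$ of the domain $M$. Their proof is by duality, and their target is the rough complex $\hat\Om^*M$, whose elements are arbitrary linear functionals on test forms. We show that their mapping comes from a chain mapping into the complex $\Om^*_{\cald'}M$ of forms with distributional coefficients, and we find the optimal exponents.

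Further definitions are collected in Section~\ref{sec_prelim}. Let $M\subset G$ and $M'\subset G'$ be open subsets of Carnot groups and let $f\in W^{1,q}_{\loc}(M,M')$. Since $f$ may be discontinuous, we work in either of two settings.
\begin{enumerate}
\item[(a)] $f$ is \emph{locally bounded}, i.e.\ it maps compact sets to relatively compact subsets of $M'$, and $\A^*:=\Om^*M'$. This covers continuous mappings, and so all $q>\nu$.
\item[(b)] $f$ is arbitrary, $M'=G'$, and $\A^*:=\Om^*_bG'$ is the complex of smooth forms whose left invariant derivatives of all orders $\geq0$ are bounded. It contains the compactly supported forms and the left invariant forms.
\end{enumerate}

\begin{definition}
A {\bf lift of $f_P^*$ up to weight $m$} is a continuous, filtration preserving chain mapping
$$
f^\sharp:\A^*\longrightarrow\Om^*_{\cald'}M/F^{m+1}
$$
such that $f^\sharp\om=f_P^*\om$ modulo $F^{p+1}$ whenever $\om\in F^p\A^*$ and $p\leq m$. It is {\bf local} if $f^\sharp\om$ vanishes on an open set $U$ whenever $\om$ vanishes near $\overline{f(U)}$.
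\end{definition}

For $m=\nu$ nothing is divided out, because $F^{\nu+1}\Om^*_{\cald'}M=0$. The main result is the following.

\begin{theorem}\label{thm_main}
If $q\geq\nu$, then $f_P^*$ has a local lift $f^\sharp:\A^*\to\Om^*_{\cald'}M$. In particular, Pansu pullback induces a mapping of spectral sequences
$$
\{E^{*,*}_r(\A^*)\longrightarrow E^{*,*}_r(\Om^*_{\cald'}M)\}_{r\geq0}\,.
$$
If $f$ is continuous and $\A^*=\Om^*M'$, this mapping converges to $f^*:H^*(M';\R)\to H^*(M;\R)$.
\end{theorem}

Composing with the inclusion $\Om^*_{\cald'}M\subset\hat\Om^*M$ gives back the theorem of \cite{KMX4}. Theorem~\ref{thm_main} is the top case of a statement valid for all exponents.

\begin{theorem}\label{thm_all_q}
Let $1\leq q<\infty$ and $m:=\min(\lfloor q\rfloor,\nu)$. Then $f_P^*$ has a local lift up to weight $m$. Hence it induces a mapping of spectral sequences $E^{*,*}_r(\A^*)\to E^{*,*}_r(\Om^*_{\cald'}M/F^{m+1})$.
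\end{theorem}

For no group $G$ can the value of $m$, or the condition $q\geq\nu$, be improved.

\begin{theorem}\label{thm_sharp}
For every Carnot group $G$ there is a Carnot group $G'$ with the following property. For each integer $2\leq p\leq\nu$ there are a form $\om\in\Om^*_cG'$ of weight $p$ and a continuous mapping $f:G\to G'$, smooth on $G\setminus\{e\}$ and in $W^{1,q}_{\loc}$ for all $q<p$, such that $f_P^*\om|_{G\setminus\{e\}}$ is not the restriction of a distributional form on $G$.
\end{theorem}

Integrability is not the only obstruction. The familiar mapping $x/|x|$ on $\R^n$ has locally integrable pullbacks and lies in $W^{1,q}_{\loc}$ for $q<n$, yet $df^*\om-f^*d\om$ can be a point mass. For particular targets a smaller exponent may suffice if one gives up locality; see Proposition~\ref{prop_target}.

Theorem~\ref{thm_main} also gives a chain mapping of Rumin complexes for arbitrary Carnot groups (Corollary~\ref{cor_rumin}), and it extends to manifolds.

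\begin{theorem}\label{thm_manifolds}
Let $M$, $M'$ be connected equiregular subriemannian manifolds, with $M$ oriented and of homogeneous dimension $\nu$. Let $f\in W^{1,q}_{\loc}(M,M')$ be locally bounded, where $q>1$, and put $m:=\min(\lfloor q\rfloor,\nu)$.
\begin{enumerate}
\item $f_P^*$ induces a mapping $E_r^{*,*}(\Om^*M')\to E_r^{*,*}(\hat\Om^*M/F^{m+1})$ of spectral sequences.
\item If the Betti numbers of the tangent Lie algebras are constant on $M$ and on $M'$, then $f_P^*$ has a local lift up to weight $m$.
\end{enumerate}
\end{theorem}

The hypothesis in (2) is the usual one under which Rumin's complex is defined. We do not know how to remove it.

The closest earlier results, besides \cite{KMX4}, are these. For contact manifolds and $q>\nu$, Pansu pullback is a chain mapping of Rumin complexes \cite{KMX3}. The Pullback Theorem for equiregular manifolds is in \cite[Appendix A]{KMX1}. The approximation theorem of \cite{KMX2} treats forms of weight at most $q$, under the extra condition $1/q\leq1/s'+1/\nu$, where $s'$ is the step of $G'$. It yields integral identities for $q\leq\nu$, but no distributional lift. Lo Biundo and Tripaldi proved naturality of the spectral complexes for smooth contact mappings \cite{LT1}, where the ordinary pullback is a lift, and observed that projecting $f_P^*$ to Rumin forms does not give a chain mapping in general. In \cite{LT2} they obtained, for the Engel group and $q>7$, a morphism into spectral currents, which are defined by duality.

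Our proof does not use the Pullback Theorem. We turn a form into an Alexander--Spanier cochain, pull the cochain back, and turn it into a form again at scale $\eps$. The result may diverge as $\eps\to0$, but the divergence is removed by a filtration preserving homotopy. Measuring weight by cochains on straight simplices is an idea taken from \cite{P,BKP}, and the center of mass of \cite{BK} was brought into this subject in \cite{KMX1}. The subtraction of Taylor polynomials is the classical finite part procedure, and is similar in spirit to the extension theorem for rough paths \cite{LV}.

\section{Preliminaries}\label{sec_prelim}

\subsection{Forms and filtrations}
Let $\fg=V_1\oplus\dots\oplus V_s$ be the Lie algebra of $G$, with dimension $n$, dilations $\de_r$, graded basis $\{X_i\}$ and dual basis $\{\theta_i\}$. We write $\dist$ for the Carnot--Carath\'eodory distance and $B$ for the unit ball about $e$. Objects on $G'$ carry primes.

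An element $\al\in\La:=\La^*\fg^*$ has {\bf weight} $p$ if $\de_r^*\al=r^p\al$. Left translation identifies $\Om^*_{\cald'}M$ with $\cald'(M)\otimes\La$. Let $\pi_p$ be the projection to weight $p$, and let $F^p$ consist of the forms whose components of weight $<p$ vanish. This is the filtration of \cite{R,KMX4}. On $\hat\Om^*M$, the subcomplex $F^p$ is the annihilator of the test forms in $F^{\nu-p+1}$.

We have $d(u\al)=u\,d_0\al+\sum_iX_iu\,\theta_i\wedge\al$, where $d_0$ is the Lie algebra differential. Thus $d_0$ preserves weight and $d-d_0$ raises it. For a filtration preserving operator $T$ put $\gr T:=\sum_p\pi_pT\pi_p$. Then
\begin{equation}\label{eqn_gr}
\gr(dT+Td)=\partial(\gr T),\qquad\text{where}\quad\partial T:=d_0T+Td_0 .
\end{equation}
A filtration preserving chain mapping $T$ induces a mapping of spectral sequences. It equals $\gr T$ on $E_0$, and this determines it \cite{M}.

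Finally, $\Om^*_bG'=C^\infty_b(G')\otimes\La'$ has the norms $\|\om\|_N$, given by the supremum of the derivatives $X'_{i_1}\cdots X'_{i_l}$, $0\leq l\leq N$, of the coefficients.

\subsection{Sobolev mappings}
A measurable mapping $f$ is in $W^{1,q}_{\loc}$ if the functions $\dist(f(\cdot),y)$ are in the horizontal Sobolev space $W^{1,q}_{\loc}(M)$, with horizontal gradients bounded by one function in $L^q_{\loc}$. We use two standard facts.

First, for a.e.\ $x$ there is a graded homomorphism $D_Pf(x):G\to G'$ such that
\begin{equation}\label{eqn_diff}
\de_{1/t}\big(f(x)^{-1}f(x\de_tz)\big)\longrightarrow D_Pf(x)z\qquad(t\to0)
\end{equation}
locally in measure in $z$, and $D_Pf|_{V_1}\in L^q_{\loc}$; see \cite[Appendix A]{KMX2} and \cite{BV}. The Pansu pullback is $f_P^*\om(x):=D_Pf(x)^*\om(f(x))$. It preserves weight and commutes with $d_0$, and it is locally integrable if $\om\in\A^*$ has weight at most $q$.

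Second, if $q>1$, then for each compact $K\subset M$ there is $g\in L^q(K)$ with
\begin{equation}\label{eqn_hajlasz}
\dist(f(x),f(x'))\leq\dist(x,x')\,(g(x)+g(x')),\qquad x,x'\in K .
\end{equation}
Here $g$ may be infinite on a null set. This is the pointwise form of the Poincar\'e inequality \cite{J}, \cite[Theorem 3.2]{HK}, applied to $\dist(f(\cdot),y)$ for $y$ in a countable dense set, together with the maximal function theorem.

\subsection{From forms to cochains}
A {\bf $k$-cochain} is a function $c$ of $(k+1)$-tuples of points, and
$$
\check dc(y_0,\dots,y_{k+1}):=\sum_i(-1)^ic(y_0,\dots,\hat y_i,\dots,y_{k+1}).
$$
Mappings act on tuples entry by entry.

For $\by=(y_0,\dots,y_k)$ in $G'$ and $a$ in the standard simplex $\Delta^k$, let $\sigma(\by)(a)$ be the center of mass, i.e.\ the solution $y$ of
\begin{equation}\label{eqn_com}
\sum_ia_i\log(y^{-1}y_i)=0 .
\end{equation}
By the Baker--Campbell--Hausdorff formula this system is triangular with respect to the layers. It therefore has a unique solution, which is polynomial in $(a,\by)$. By uniqueness, $\sigma$ is compatible with faces and commutes with left translations and homomorphisms. For a $k$-form $\om$ put
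$$
I\om(\by):=\int_{\sigma(\by)}\om .
$$
Stokes' theorem gives $\check dI=Id$.

Given a base point $y$, write $\by=y\bz$. Let $P_j\om(y;\by)$ be the value at $r=1$ of the Taylor polynomial of degree $j$ at $r=0$ of the smooth function $r\mapsto I\om(y\de_r\bz)$.

\begin{lemma}\label{lem_I}
Let $\om\in\Om^k_bG'$ and $R:=\max_i\dist(y,y_i)$.
\begin{enumerate}
\item If $\om$ has weight $p$, then $|I\om(\by)|\leq C\|\om\|_0R^p$. Moreover $r^{-p}I\om(y\de_r\bz)\to I(\om(y))(\bz)$ as $r\to0$, locally uniformly in $\bz$, where $\om(y)$ is viewed as a left invariant form.
\item If $R\leq1$, then $|I\om(\by)-P_j\om(y;\by)|\leq C\|\om\|_{j+1}R^{j+1}$.
\item $P_j\om(y;\cdot)=0$ if $\om\in F^{j+1}$, or if $\om$ vanishes near $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $\om=u\al$, with $\al\in\La'$ of weight $p$. Then
$$
I\om(y\de_r\bz)=r^p\int_{\sigma(\bz)}u(y\de_r\,\cdot)\,\al .
$$
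This gives (3) and the limit in (1). For the two estimates write $\by=y\de_R\bz$ with $\bz$ in the closed unit ball, so that $\sigma(\bz)$ is bounded in $C^1$. The bound in (1) follows at once. The derivative of order $j+1$ in $r$ of the displayed function is at most $C\|\om\|_{j+1}$ on $[0,1]$, and $P_j\om(y;\by)$ is the value of its Taylor polynomial at $r=R$. This proves (2).
\end{proof}

\subsection{From cochains to forms}
Fix $\varphi\in C^\infty_c(B)$ with $\int\varphi=1$, and put $\varphi_z(x,t):=t^{-\nu}\varphi(\de_{1/t}(x^{-1}z))$. For a locally integrable $k$-cochain $c$ on $M$, the classical formula
$$
Sc:=\int c(x_0,\dots,x_k)\,\varphi_{x_0}\,d\varphi_{x_1}\wedge\dots\wedge d\varphi_{x_k}\;dx_0\cdots dx_k
$$
defines a smooth form on $\{(x,t):0<t<\dist(x,G\setminus M)\}$. Since $\int\varphi_z\,dz=1$ and $\int d\varphi_z\,dz=0$, only the term $i=0$ of $\check dc$ contributes to $S\check dc$. Hence $S\check d=dS$.

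Write $Sc=S_tc+dt\wedge Q_tc$, where $S_tc$ and $Q_tc$ do not involve $dt$. Pulling back by $(x',t')\mapsto(x\de_tx',tt')$ gives
\begin{equation}\label{eqn_scaling}
\begin{aligned}
\pi_jS_tc(x)&=t^{-j}\int_{B^{k+1}}c(x\de_t\bz)\,s_j(\bz)\,d\bz,\\
\pi_jQ_tc(x)&=t^{-j-1}\int_{B^{k+1}}c(x\de_t\bz)\,\kappa_j(\bz)\,d\bz .
\end{aligned}
\end{equation}
Here $s_j$ and $\kappa_j$ are fixed smooth bounded functions with values in the weight $j$ part of $\La$.

Fix a smooth $\tau:M\to(0,1]$ with $\tau<\frac12\dist(\cdot,G\setminus M)$, and let $S_\tau c$ be the pullback of $Sc$ by $x\mapsto(x,\tau(x))$. On $\{\tau>\eps\}$, the homotopy formula for the closed segments $\{x\}\times[\eps,\tau(x)]$ reads
\begin{equation}\label{eqn_homotopy}
S_\tau c-S_\eps c=d\Q_\eps c+\Q_\eps\check dc,\qquad\Q_\eps c(x):=\int_\eps^{\tau(x)}Q_tc(x)\,dt .
\end{equation}

Now take $M=G$ and define $I$ on $G$ as on $G'$. The operator $S_1I$ commutes with $d$ and with left translations, so it restricts to a chain mapping of $(\La,d_0)$. Let $A:=\sum_p\pi_pS_1I\pi_p:\La\to\La$. The next lemma is a form of van Est's argument.

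\begin{lemma}\label{lem_A}
$A=1+d_0b+bd_0$ for some weight preserving $b:\La\to\La$ of degree $-1$.
\end{lemma}

\begin{proof}
$A$ is a weight preserving chain mapping. Over a field, a chain mapping which vanishes on cohomology is null homotopic. Applying this in each weight, it suffices to show that $S_1I\al-\al\in d_0\La$ for closed $\al\in\La^k$.

Identify $G$ with $\fg$ by the exponential mapping. Define $\tilde S_t$ like $S_t$, but with the isotropic kernel $t^{-n}\varphi(t^{-1}\log(x^{-1}z))$, so that $\tilde S_1=S_1$. The homotopy formula holds for $\tilde S$ too, and its homotopy commutes with left translations. Hence $S_1I\al-\tilde S_tI\al\in d_0\La$.

At $x=e$ and $z=tZ$, the $x$-differential of the kernel is $-t^{-n-1}(d\varphi(Z)+O(t))$. Also
$$
I\al(tZ_0,\dots,tZ_k)=\frac{t^k}{k!}\,\al(Z_1-Z_0,\dots,Z_k-Z_0)+O(t^{k+1}).
$$
Since $\int\partial_j\varphi=0$ and $-\int Z\,\partial_j\varphi(Z)\,dZ=X_j$, we obtain
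$$
\lim_{t\to0}\tilde S_tI\al=\frac1{k!}\sum\al(X_{j_1},\dots,X_{j_k})\,\theta_{j_1}\wedge\dots\wedge\theta_{j_k}=\al .
$$
As $d_0\La$ is a closed subspace, the lemma follows.
\end{proof}

\section{Proof of Theorems~\ref{thm_main} and~\ref{thm_all_q}}\label{sec_proof}

If $q=1$, then $m=1$ and we take $f^\sharp:=f_P^*$ modulo $F^2$. The only identity to check is $d(u\circ f)=f_P^*du$ modulo $F^2$ for functions $u$, and this is the chain rule.

So let $q>1$. We first treat setting (b). Forms on $M$ are taken modulo $F^{m+1}$, so only their components of weight $j\leq m$ are retained. Limits as $\eps\to0$ are taken on relatively compact subsets of $M$, where $\tau>\eps$ eventually.

\subsection*{Step 1. The basic estimate}
For compact $K\subset M$ let $K':=\bigcup_{x\in K}\bar B(x,\tau(x))$, and let $g\in L^q(K')$ be as in \eqref{eqn_hajlasz}. For $t\leq\tau(x)$ and $\bz\in B^{k+1}$ put
$$
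R(x,t,\bz):=\min\Big\{1,\ \max_i\dist\big(f(x),f(x\de_tz_i)\big)\Big\}.
$$

\begin{lemma}\label{lem_estimate}
For $0\leq j\leq m$,
\begin{gather*}
\int_K\int_0^{\tau(x)}\int_{B^{k+1}}\frac{R^{j+1}}{t^{j+1}}\,d\bz\,dt\,dx\leq C\int_{K'}(1+g)^m,\\
\lim_{t\to0}\int_K\int_{B^{k+1}}\frac{R^{j+1}}{t^{j}}\,d\bz\,dx=0 .
\end{gather*}
\end{lemma}

\begin{proof}
By \eqref{eqn_hajlasz}, $R\leq\min(1,tg(x))+\sum_i\min(1,tg(x\de_tz_i))$. Haar measure is right invariant. So for fixed $t$, the integral of $R^{j+1}$ over $\bz$ and over those $x\in K$ with $\tau(x)\geq t$ is at most $C\int_{K'}\min(1,tg)^{j+1}$. The first claim follows from
$$
\int_0^1t^{-j-1}\min(1,tg)^{j+1}\,dt\leq2g^{\max(j,1)} .
$$
The second follows by dominated convergence, since $t^{-j}\min(1,tg)^{j+1}$ is at most $g^j$ and tends to $0$ almost everywhere.
\end{proof}

\subsection*{Step 2. The renormalized limit}
For $\om\in\Om^k_bG'$ define bounded cochains on $M$ by
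$$
c_\om(\bx):=\begin{cases}I\om(f(\bx))&\text{if }\operatorname{diam}f(\bx)\leq2,\\0&\text{otherwise,}\end{cases}
\qquad e_\om:=\check dc_\om-c_{d\om}.
$$
Then $e_\om(\bx)=0$ whenever $\operatorname{diam}f(\bx)\leq2$. Put
$$
T^j_\om(x,t,\bz):=\begin{cases}P_j\om\big(f(x);f(x\de_t\bz)\big)&\text{if }R(x,t,\bz)<1,\\0&\text{otherwise.}\end{cases}
$$
Lemma~\ref{lem_I}(2) when $R<1$, and boundedness when $R=1$, give
\begin{equation}\label{eqn_remainder}
\begin{aligned}
|c_\om(x\de_t\bz)-T^j_\om(x,t,\bz)|&\leq C\|\om\|_{j+1}R^{j+1},\\
|e_\om(x\de_t\bz)|&\leq C\|\om\|_1R^{j+1},
\end{aligned}
\end{equation}
where $\bz$ has one more entry in the second line. Define the counterterm
$$
L_\eps\om(x):=\sum_{j\leq m}\int_\eps^{\tau(x)}t^{-j-1}\int_{B^{k+1}}T^j_\om(x,t,\bz)\,\kappa_j(\bz)\,d\bz\,dt .
$$
By \eqref{eqn_scaling}, \eqref{eqn_remainder} and Lemma~\ref{lem_estimate}, the limits
$$
H\om:=\lim_{\eps\to0}(\Q_\eps c_\om-L_\eps\om),\qquad N\om:=\lim_{\eps\to0}\Q_\eps e_\om
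$$
exist in $L^1_{\loc}$, and $S_\eps e_\om\to0$ in $L^1_{\loc}$. Substituting $\check dc_\om=c_{d\om}+e_\om$ in \eqref{eqn_homotopy}, we find that the distributional limit
\begin{equation}\label{eqn_flat}
f^\flat\om:=\lim_{\eps\to0}\big(S_\eps c_\om+dL_\eps\om+L_\eps d\om\big)
\end{equation}
exists and equals $S_\tau c_\om-N\om-dH\om-Hd\om$. This expression shows that $f^\flat$ is continuous. We read off three more properties from \eqref{eqn_flat}.

\emph{It is a chain mapping.} Indeed
$$
df^\flat\om-f^\flat d\om=\lim(dS_\eps c_\om-S_\eps c_{d\om})=\lim S_\eps e_\om=0 .
$$

\emph{It preserves the filtration.} If $\om\in F^{j+1}$ and $j\leq m$, then $T^j_\om=0$ by Lemma~\ref{lem_I}(3). Hence $\pi_jL_\eps\om=0$, and $\pi_jS_\eps c_\om\to0$ by \eqref{eqn_remainder} and Lemma~\ref{lem_estimate}. So $L_\eps$ preserves the filtration, and therefore so does $f^\flat$.

\emph{It is local.} If $\om$ vanishes near $\overline{f(U)}$, then $T^j_\om=T^j_{d\om}=0$ for $x\in U$ and all $j$. So on $U$ we have $L_\eps\om=L_\eps d\om=0$ and, as before, $S_\eps c_\om\to0$.

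\subsection*{Step 3. The leading term}
Let $\om$ have weight $p\leq m$. By \eqref{eqn_diff}, Lemma~\ref{lem_I}(1) and the naturality of $\sigma$ under homomorphisms,
$$
\eps^{-p}c_\om(x\de_\eps\bz)\longrightarrow I\big(\om(f(x))\big)\big(D_Pf(x)\bz\big)=I\big(f_P^*\om(x)\big)(\bz)
$$
in measure on $K\times B^{k+1}$. The left side is bounded by
$$
C\|\om\|_0\Big(g(x)+\sum_ig(x\de_\eps z_i)\Big)^p .
$$
This family is equi-integrable, because $g^p\in L^1(K')$ and right translations preserve measure. So the convergence holds in $L^1$, and \eqref{eqn_scaling} gives $\pi_pS_\eps c_\om\to Af_P^*\om$. Now use \eqref{eqn_gr}, \eqref{eqn_flat}, Lemma~\ref{lem_A} and $d_0f_P^*=f_P^*d_0$ to get
\begin{equation}\label{eqn_D}
\begin{aligned}
D:=\gr f^\flat-f_P^*&=(A-1)f_P^*+\lim_{\eps\to0}\partial(\gr L_\eps)\\
&=\lim_{\eps\to0}\partial\big(bf_P^*+\gr L_\eps\big).
\end{aligned}
\end{equation}

\subsection*{Step 4. Correcting the leading term}
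We have not shown that $\gr L_\eps$ converges. This is unnecessary, since $\partial$ is an algebraic operation.

Let $\E^i$ be the finite dimensional space of weight preserving linear maps $\La'\to\La/F^{m+1}$ of degree $i$. Choose a linear map $\gamma:\E^0\to\E^{-1}$ with $\partial\gamma\partial=\partial$ on $\E^{-1}$. A weight preserving operator $\Om^*_bG'\to\Om^*_{\cald'}M/F^{m+1}$ of degree $i$ is a matrix of scalar operators, namely an element of
$$
\operatorname{Hom}\big(C^\infty_b(G'),\cald'(M)\big)\otimes\E^i .
$$
Both $\partial$ and $\gamma$ act on the second factor, by forming constant linear combinations of the entries. They therefore commute with pointwise limits of operators, and they preserve continuity and locality.

By \eqref{eqn_D}, $\partial\gamma D=D$. Put $h:=\gamma D$ and
$$
f^\sharp:=f^\flat-dh-hd .
$$
This is a continuous, local, filtration preserving chain mapping. By \eqref{eqn_gr}, $\gr f^\sharp=\gr f^\flat-D=f_P^*$. This proves Theorem~\ref{thm_all_q} in setting (b).

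The construction also gives, for test forms $\eta\in F^{\nu-m}$ supported in $K$,
\begin{equation}\label{eqn_bound}
|\langle f^\sharp\om,\eta\rangle|\leq C\,\|\om\|_{m+3}\,\|\eta\|_{C^2}\int_{K'}(1+g)^m ,
\end{equation}
with $C$ independent of $f$.

\subsection*{Step 5. Conclusion}
In setting (a), view $f$ as a mapping into $G'$. Given $U\Subset M$, choose $\chi\in C^\infty_c(M')$ equal to $1$ near $\overline{f(U)}$, and put $f^\sharp\om|_U:=f^\sharp(\chi\om)|_U$. By locality this does not depend on $\chi$, so the pieces fit together. The result is a chain mapping, because $d(\chi\om)-\chi\,d\om$ vanishes near $\overline{f(U)}$. The other properties are inherited. This proves Theorem~\ref{thm_all_q}, and with it all but the last assertion of Theorem~\ref{thm_main}.

Suppose finally that $q\geq\nu$ and $f$ is continuous. By locality, $f^\sharp$ defines a morphism from the inverse image of the de Rham complex of sheaves on $M'$ to the distributional de Rham complex of sheaves on $M$. Both are resolutions of the constant sheaf, and $f^\sharp u=u\circ f$ for functions $u$. So $f^\sharp$ induces $f^*$ on cohomology. The filtrations are finite, so the mapping of spectral sequences converges to $f^*$. \qed

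\subsection*{Complements}
Let $\Pi_0$ be the orthogonal projection onto the Rumin forms $\ker d_0\cap(\operatorname{im}d_0)^\perp$. Rumin \cite{R} constructed a left invariant, filtration preserving differential operator $\Pi_E$ with
$$
d\Pi_E=\Pi_Ed,\qquad\gr\Pi_E=\Pi_0,\qquad\Pi_E\Pi_0\Pi_E=\Pi_E .
$$
The Rumin differential is $d_c=\Pi_0d\Pi_E$. These identities show that $\Pi_E$ and $\Pi_0\Pi_E$ are chain mappings from and to the Rumin complex, respectively. Theorem~\ref{thm_main} therefore gives:

\begin{corollary}\label{cor_rumin}
If $q\geq\nu$, then $\Pi_0\Pi_Ef^\sharp\Pi'_E$ is a continuous local chain mapping from the Rumin forms in $\A^*$ to the distributional Rumin complex of $M$. It is the sum of $\Pi_0f_P^*$ and an operator which strictly raises weight.
\end{corollary}

\begin{proposition}\label{prop_target}
Suppose $q>1$ and $q\geq\nu'$, the homogeneous dimension of $G'$. In setting (b), and in setting (a) for continuous $f$, there is a lift $f^\sharp:\A^*\to\Om^*_{\cald'}M$, which need not be local.
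\end{proposition}

\begin{proof}
Put $c_\om:=I\om\circ f$ with no cutoff, so that $e_\om=0$. In setting (a) take $\tau$ so small that the simplices spanned by points of $f(\bar B(x,2\tau(x)))$ lie in $M'$. Let $\om\neq0$ have weight $p$; then $p\leq\nu'\leq q$. By Lemma~\ref{lem_I}(1), \eqref{eqn_hajlasz} and \eqref{eqn_scaling}, the $L^1(K)$-norms of $\pi_jS_tc_\om$ and $t\,\pi_jQ_tc_\om$ are $O(t^{p-j})$ for every $j$.

Put $L_\eps\om:=\sum_{j\geq p}\pi_j\Q_\eps c_\om$. Then $L_\eps$ preserves the filtration, $\Q_\eps c_\om-L_\eps\om$ converges in $L^1_{\loc}$, and $\pi_jS_\eps c_\om\to0$ for $j<p$. So \eqref{eqn_flat} defines a continuous filtration preserving chain mapping, without truncation. Steps 3 and 4 apply to it with $m$ replaced by $\nu$.
\end{proof}

\begin{remark}
In step $s\geq3$, a lift obeying \eqref{eqn_bound} with $m=\nu$ cannot agree with the ordinary pullback for all smooth mappings. Take $Z\in V_s$ and $u,v\in C^\infty_c(B)$ with $\int u\,Zv\neq0$. Let $f_r:G\to\R^2$ be a sum of about $r^{-\nu}$ left translates of $r\,(u,v)\circ\de_{1/r}$ with disjoint supports in $B$. These mappings are uniformly Lipschitz, but the $Z$-component of $f_r^*(y_1dy_2)$ has integral of order $r^{2-s}$.
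\end{remark}

\section{Proof of Theorem~\ref{thm_sharp}}

A smooth mapping is {\bf contact} if it takes horizontal curves to horizontal curves. We need a compactly supported contact mapping which is nondegenerate somewhere. The construction uses jets over Carnot groups, as in the embedding theorem of Nicolussi Golo and Warhurst \cite{NW}, combined with a cutoff at each stage.

\begin{lemma}\label{lem_bubble}
There are a Carnot group $\Gamma$ and a smooth contact mapping $\psi:G\to\Gamma$ which equals $e$ outside $B$ and agrees near $e$ with an injective graded homomorphism $\iota$.
\end{lemma}

\begin{proof}
We show by induction on $j\leq s$ that this holds with injectivity replaced by $\ker\iota=\exp(V_{j+1}\oplus\dots\oplus V_s)$. For $j=0$ take the trivial group. Suppose $(\Gamma,\psi,\iota)$ is given for some $j<s$.

\emph{The new group.} Let $W_G$ and $W_\Gamma$ be the spaces of $V_{j+1}$-valued polynomials of weighted degree $\leq j$ on $G$ and on $\Gamma$. Each group acts on its space by $(y\cdot w)(y'):=w(y^{-1}y')$. Give homogeneous polynomials of degree $l$ the weight $j+1-l$. Then $W_\Gamma\rtimes\Gamma$ is a positively graded nilpotent group. A curve $(w,y)$ in it is horizontal if and only if $y$ is horizontal and $y^{-1}\cdot\dot w$ is homogeneous of degree $j$.

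Let $\mathfrak s$ be a graded complement of $\iota(\fg)$ in the Lie algebra of $\Gamma$. The mapping $\iota(G)\times\mathfrak s\to\Gamma$, $(y,Z)\mapsto y\exp Z$, is a local diffeomorphism at the origin and commutes with dilations. It is therefore a diffeomorphism. The resulting projection $\Gamma\to\iota(G)$ commutes with dilations and with left translation by $\iota(G)$. Elements of $W_G$ factor through $\iota(G)$. Composing them with this projection gives an injective, degree preserving linear map $E:W_G\to W_\Gamma$ with
$$
E(x\cdot w)=\iota(x)\cdot Ew .
$$
Here we use that smooth homogeneous functions are polynomials.

\emph{The new mapping.} Let $u_0(x)$ be the $V_{j+1}$-component of $\log x$. Choose a smooth $u:G\to V_{j+1}$ which equals $u_0$ near $e$ and has compact support in an open subset of $B$ on which $\psi=\iota$. Let $w_x\in W_G$ be the Taylor polynomial of $u$ at $x$. It is characterized by $(Yw_x)(x)=(Yu)(x)$ for all left invariant differential operators $Y$ of weighted degree $\leq j$ \cite[Chapter 1]{FS}. Put
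$$
\tilde\psi(x):=(Ew_x,\psi(x)).
$$
Differentiate the characterizing identity along a horizontal curve, for $Y$ of degree $\leq j-1$. Using the identity for $X_iY$ with $X_i\in V_1$, we get $(Y\dot w_x)(x)=0$. So $x^{-1}\cdot\dot w_x$ is homogeneous of degree $j$. Hence $\tilde\psi$ is contact where $\psi=\iota$. Off the support of $u$ it equals $(0,\psi)$, so it is contact everywhere and trivial outside $B$.

For $x$ near $e$ we have $w_x=u_0-x\cdot u_0$. Indeed, the right side has degree $\leq j$, and $x\cdot u_0$ has vanishing Taylor polynomial at $x$. The formula $\tilde\iota(x):=(E(u_0-x\cdot u_0),\iota(x))$ defines a graded homomorphism. For $x\in\ker\iota$, the polynomial $u_0-x\cdot u_0$ is the constant $u_0(x)$. Thus $\ker\tilde\iota=\exp(V_{j+2}\oplus\dots\oplus V_s)$.

By Chow's theorem, $\tilde\psi$ and $\tilde\iota$ take values in the Carnot subgroup of $W_\Gamma\rtimes\Gamma$ generated by the first layer. This completes the induction.
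\end{proof}

Let $G':=\R\times\Gamma$ and $\phi:=(\beta,\psi)$. Here $\beta\geq0$ is a nonzero smooth function with compact support in an open subset of $B$ on which $\psi=\iota$.

Every layer of $\fg$ is nonzero, so there is a wedge product $\theta$ of some of the $\theta_i$ with weight exactly $p$. Choose a left invariant form $\al$ of weight $p$ on $\Gamma$ with $\iota^*\al=\theta$. Let $\om:=\chi\,y_0\,\al$, where $y_0$ is the coordinate on $\R$, and $\chi\in C^\infty_c(G')$ equals $1$ on $\bigcup_{0\leq a\leq1}\de_a\phi(G)$.

For $a\leq1$, consider the ``bubble'' $x\mapsto\de_a\phi(\de_{1/r}(x_0^{-1}x))$. It equals $e$ outside $B(x_0,r)$ and is $C(a/r)$-Lipschitz. Its Pansu pullback of $\om$ is
$$
a\,(a/r)^p\,\beta(\de_{1/r}(x_0^{-1}x))\,\theta .
$$

Let $B_i$ be a ball of radius $4^{-i-1}$ whose center is at distance $4^{-i}$ from $e$. The doubled balls $2B_i$ are disjoint. Put
$$
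a_i:=2^{-i},\qquad\ell_i:=2^{i^3},\qquad r_i:=a_i/\ell_i,\qquad v_i:=2^{i^2}\ell_i^{-p}.
$$
For large $i$ we have $r_i^\nu\leq v_i\ll4^{-i\nu}$. So $B_i$ contains $\lceil v_ir_i^{-\nu}\rceil$ disjoint balls of radius $r_i$, and their total volume is comparable to $v_i$. Let $f$ be the bubble with parameters $(a_i,r_i)$ on each of these balls, and $e$ elsewhere.

Then $f$ is continuous, and it is smooth away from $e$. It is the uniform limit of its finite truncations, and for $q<p$
$$
\sum_i\ell_i^qv_i=\sum_i2^{i^2-(p-q)i^3}<\infty .
$$
Hence $f\in W^{1,q}_{\loc}$ for all $q<p$.

On the other hand $f_P^*\om=\zeta\theta$, with $\zeta\geq0$ and $\int_{B_i}\zeta\geq c\,a_i\ell_i^pv_i=c\,2^{i^2-i}$. Choose cutoff functions which equal $1$ on $B_i$, are supported in $2B_i$, and have $C^N$-norm at most $C_N^i$ for each $N$. A distribution on $G$ has finite order near $e$, so its values on these functions grow at most exponentially in $i$. It therefore cannot agree with $\zeta$ on $G\setminus\{e\}$. \qed

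\section{Proof of Theorem~\ref{thm_manifolds}}

We replace each ingredient of Section~\ref{sec_prelim} by its analogue on a manifold. The bounds will be uniform on compact sets, which suffices because $f$ is locally bounded.

\subsection*{Blow-ups}
On $M$, and likewise on $M'$, choose a splitting $TM=\bigoplus V_j$ of the flag of iterated brackets, a Riemannian metric making it orthogonal, and a metric connection $\nabla$ preserving each $V_j$. This identifies $T_xM$ with the tangent Carnot group $G_x$ in exponential coordinates. Weights are defined fiberwise, and $d_0=\gr d$ is, at $x$, the Lie algebra differential of $G_x$. The chart
$$
\lambda_{x,r}:=\exp^\nabla_x\circ\,\de_r
$$
takes the place of $z\mapsto x\de_rz$. By the ball-box theorem, $\dist(x,\lambda_{x,r}z)$ is comparable to $r$ times the homogeneous norm of $z$.

Extend a graded orthonormal basis of $T_xM$ by parallel transport along the geodesics from $x$. This gives a graded frame $X_i^x$, with weights $w_i$ and dual coframe $\theta^x_i$, for which $\exp_x^\nabla$ is the system of canonical coordinates of the first kind. By the nilpotent approximation theorem \cite[Section 1.3]{BV}, the forms $r^{-w_i}\lambda_{x,r}^*\theta_i^x$ converge as $r\to0$ to the left invariant coframe of $G_x$. Since $\lambda_{x,r}^*\theta^x_i$ is smooth in $(x,r,z)$, these forms extend smoothly to $r=0$.

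The connection matrix only couples indices of equal weight. It is therefore unchanged by rescaling the frame, and its pullback by $\lambda_{x,r}$ vanishes at $r=0$. We conclude:
\begin{itemize}
\item[$(*)$] The rescaled frame and the connection $\lambda_{x,r}^*\nabla$ extend smoothly to $r=0$. There they become the left invariant frame of $G_x$ and the connection for which this frame is parallel.
\end{itemize}

The inequality \eqref{eqn_hajlasz} holds on $M$ by the same references. So $f$ is Lipschitz on each set $\{g\leq N\}$, and \cite[Theorem 0.6]{BV} gives approximate differentiability almost everywhere. This is \eqref{eqn_diff} in the charts $\lambda$.

\subsection*{Simplices}
Define $\sigma(\by)(a)$ by the equation $\sum_ia_i(\exp_y^{\nabla'})^{-1}y_i=0$. By the implicit function theorem, it has a unique nearby solution when $\by$ is close to the diagonal. Choose a locally finite cover of $M'$ by relatively compact open sets such that $\sigma(\by)$ is defined, and compatible with faces, whenever $\by$ lies in one member of the cover. Call such tuples \emph{small}.

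In the chart $\lambda_{y,r}$ this is the same equation for the rescaled connection. At $r=0$ it becomes \eqref{eqn_com}, whose linearization is triangular and invertible. By $(*)$ and the implicit function theorem, $\lambda_{y,r}^{-1}\circ\sigma(\lambda_{y,r}\bz)$ extends smoothly to $r=0$, where it is the simplex $\sigma(\bz)$ of $G'_y$. Also by $(*)$, if $\om$ has weight $p$, then $r^{-p}\lambda_{y,r}^*\om$ extends smoothly to $r=0$, with value $\om(y)$.

Define $P_j$ using $r\mapsto I\om(\lambda_{y,r}\bz)$. The proof of Lemma~\ref{lem_I} now applies for $R\leq\rho(y)$, where $\rho$ is a sufficiently small positive continuous function on $M'$. We also require that tuples in $\bar B(y,\rho(y))$ be small.

\subsection*{Smoothing}
Let $\varphi_z(x,t)\,dz$ be the image under $\lambda_{x,t}$ of a fixed smooth radial probability density on $T_xM$ with small support. Take $\tau$ small. The identities $S\check d=dS$ and \eqref{eqn_homotopy} hold as before.

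In the chart $\lambda_{x,t}$, the measure attached to $(\lambda_{x,t}x',tt')$ is given by the same recipe, applied to the rescaled frame and connection at $(x',t')$. By $(*)$, formula \eqref{eqn_scaling} therefore holds with kernels $s_j(x,t,\bz)$ and $\kappa_j(x,t,\bz)$ which are smooth up to $t=0$, where they are the kernels of $G_x$.

Finally, for fixed $z$ in a local frame, $x\mapsto\lambda_{x,t}z$ is $C^1$-close to the identity when $t$ is small. This replaces the right invariance of Haar measure.

\subsection*{Conclusion}
Define $c_\om(\bx)$ to be $I\om(f(\bx))$ if $f(\bx)$ is small, and $0$ otherwise. In the definition of $T^j_\om$, replace the condition $R<1$ by $R<\rho(f(x))$, where we may assume $\rho\leq1$. Since $\rho\circ f$ is bounded below on compact sets, \eqref{eqn_remainder} holds locally, with $C^{j+1}$-norms of $\om$ over compact subsets of $M'$.

Steps 1--3 of Section~\ref{sec_proof} now give a continuous, local, filtration preserving chain mapping $f^\flat:\Om^*M'\to\Om^*_{\cald'}M/F^{m+1}$ with
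\begin{equation}\label{eqn_D_manifold}
D:=\gr f^\flat-f_P^*=(A-1)f_P^*+\lim_{\eps\to0}\partial(\gr L_\eps).
\end{equation}
Here $A(x)$ is the operator of Lemma~\ref{lem_A} for the group $G_x$.

To prove (1), let $\om$ have weight $p\leq m$ and satisfy $d_0\om=0$. By Lemma~\ref{lem_A}, $(A-1)f_P^*\om$ lies pointwise in the image of $d_0$, and $\partial(\gr L_\eps)\om=d_0(\gr L_\eps\om)$. So $D\om$ annihilates every $d_0$-closed test form of weight $\nu-p$. A linear functional vanishing on the kernel of $d_0$ factors through $d_0$. Hence $D\om$ is $d_0$-exact in $E_0(\hat\Om^*M/F^{m+1})$. The chain mappings $f_P^*$ and $\gr f^\flat$ of the $E_0$ terms thus induce the same mapping on $E_1$. The mappings induced by $f^\flat$ on $E_r$, $r\geq1$, then extend $f_P^*$ to a mapping of spectral sequences.

To prove (2), note that the $\E^i$ are now vector bundles over $M\times M'$ and $\partial$ is a bundle mapping. The Betti numbers in each weight are upper semicontinuous and have constant sum, so they are constant. By the K\"unneth formula, $\partial$ has constant rank. Its orthogonal partial inverse $\gamma$ is therefore smooth.

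Let $\partial$ and $\gamma$ act by multiplication on Schwartz kernels. The first term of \eqref{eqn_D_manifold} has the form $\om\mapsto\Phi(x)\,\om(f(x))$, with $\Phi(x)\in\partial\E^{-1}_{(x,f(x))}$ by Lemma~\ref{lem_A}. So both terms are fixed by $\partial\gamma$, and $\partial\gamma D=D$. Locality of an operator means that its kernel is supported in the closure of the graph of $f$, a set which is proper over $M$. Multiplication by $\gamma$ preserves this property. Thus $h:=\gamma D$ is a continuous local operator on $\Om^*M'$, and $f^\sharp:=f^\flat-dh-hd$ is the required lift. \qed

\begin{thebibliography}{KMX4}

\bibitem[BKP]{BKP} Z. Balogh, A. Kozhevnikov and P. Pansu, \emph{H\"older maps from Euclidean spaces to Carnot groups}, arXiv:2508.16180.

\bibitem[BV]{BV} S. Basalaev and S. Vodopyanov, \emph{Approximate differentiability of mappings of Carnot--Carath\'eodory spaces}, arXiv:1206.5197.

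\bibitem[BK]{BK} P. Buser and H. Karcher, \emph{Gromov's almost flat manifolds}, Ast\'erisque \textbf{81} (1981).

\bibitem[FS]{FS} G. B. Folland and E. M. Stein, \emph{Hardy spaces on homogeneous groups}, Princeton University Press, 1982.

\bibitem[HK]{HK} P. Haj{\l}asz and P. Koskela, \emph{Sobolev met Poincar\'e}, Mem. Amer. Math. Soc. \textbf{145} (2000), no. 688.

\bibitem[J]{J} D. Jerison, \emph{The Poincar\'e inequality for vector fields satisfying H\"ormander's condition}, Duke Math. J. \textbf{53} (1986), 503--523.

\bibitem[KMX1]{KMX1} B. Kleiner, S. M\"uller and X. Xie, \emph{Pansu pullback and rigidity of mappings between Carnot groups}, arXiv:2004.09271.

\bibitem[KMX2]{KMX2} B. Kleiner, S. M\"uller and X. Xie, \emph{Pansu pullback and exterior differentiation for Sobolev maps on Carnot groups}, arXiv:2007.06694.

\bibitem[KMX3]{KMX3} B. Kleiner, S. M\"uller and X. Xie, \emph{Sobolev mappings and the Rumin complex}, arXiv:2101.04528.

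\bibitem[KMX4]{KMX4} B. Kleiner, S. M\"uller and X. Xie, \emph{Sobolev mappings and the spectral sequence for Rumin's filtration on the de Rham complex}, arXiv:2205.04302.

\bibitem[LT1]{LT1} F. Lo Biundo and F. Tripaldi, \emph{Pansu pullback and spectral complexes}, arXiv:2603.22134.

\bibitem[LT2]{LT2} F. Lo Biundo and F. Tripaldi, \emph{Spectral complexes and currents on the Engel group}, arXiv:2609.11625.

\bibitem[LV]{LV} T. Lyons and N. Victoir, \emph{An extension theorem to rough paths}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{24} (2007), 835--847.

\bibitem[M]{M} J. McCleary, \emph{A user's guide to spectral sequences}, 2nd ed., Cambridge University Press, 2001.

\bibitem[NW]{NW} S. Nicolussi Golo and B. Warhurst, \emph{Jet spaces on Carnot groups}, arXiv:2201.04534.

\bibitem[P]{P} P. Pansu, \emph{Submanifolds and differential forms on Carnot manifolds, after M. Gromov and M. Rumin}, arXiv:1604.06333.

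\bibitem[R]{R} M. Rumin, \emph{Differential geometry on C-C spaces and application to the Novikov--Shubin numbers of nilpotent Lie groups}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{329} (1999), 985--990.

\end{thebibliography}

\end{document}
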